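\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\def\S{\mathbb{S}}\def\X{\mathbb{X}}\def\Y{\mathbb{Y}}\def\W{\mathbb{W}}
\def\A{\mathbb{A}}\def\P{\mathbb{P}}\def\E{\mathbb{E}}\def\R{\mathbb{R}}
\def\C{\mathbb{C}}\def\K{\mathbb{K}}\def\B{\mathcal{B}}\def\I{\mathbf{I}}

\title{Necessary and Sufficient Conditions for Weak Continuity of Filters in Markov Decision Models with Incomplete Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper characterizes the partially observable models whose filter, that is, the transition probability between posterior distributions, is weakly continuous. First, it gives a necessary and sufficient condition for arbitrary Borel models. For weakly continuous models this condition reduces to continuity on two-point priors and an identity on the singular part of the observations. Second, for weakly continuous models with $\sigma$-compact state spaces, it turns this identity into a splitting of the observation space, independent of the prior, into a dominated part and a part on which the previous state is forgotten. Third, it applies these criteria to Partially Observable Markov Decision Processes and Markov Decision Models with Incomplete Information. Optimal policies are obtained for models that are not semi-uniform Feller.
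\end{abstract}

\section{Introduction}\label{S1}

This paper concerns continuity in Bayes's formula and its role in stochastic control. A problem with incomplete observations is solved by passing to a Completely Observable Markov Decision Process (COMDP) whose states are posterior distributions. The transition probability $q$ of the COMDP is called the filter. If $q$ is weakly continuous, then mild conditions on costs yield optimal policies, optimality equations, and convergence of value iterations. Weak continuity of the original model does not imply weak continuity of $q$.

Feinberg et al.~\cite{FKZ16} proved that $q$ is weakly continuous for a Partially Observable Markov Decision Process (POMDP) whose transition kernel is weakly continuous and whose observation kernel is continuous in the total variation. Feinberg et al.~\cite[Theorem 4.4]{FKZ14} derived almost sure convergence of posterior distributions along subsequences from an equicontinuity condition on a base of the topology. They deduced weak continuity of $q$ for POMDPs and for Markov Decision Models with Incomplete Information (MDMIIs); see \cite[Theorems 5.5 and 6.1]{FKZ14}. Kara et al.~\cite[Problem (P)]{KSY} asked which transition and observation kernels give a weakly continuous filter. They showed that continuity of the transition kernel in the total variation suffices when the observation kernel does not depend on actions.

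All these conditions imply the semi-uniform Feller property of Feinberg et al.~\cite{FKZ22,FKZ23}, which is, to our knowledge, the most general available sufficient condition on the data of the model; see also Feinberg and Kasyanov~\cite{FK} and Feinberg et al.~\cite{FIKK}. This property is equivalent to a stronger kind of continuity of the filter \cite[Theorem 6.2]{FKZ22}. It is not necessary for weak continuity, because it forces the distribution of the observation to be continuous in the total variation. For instance, it fails for a motionless point on the line that is observed exactly.

The conditions in this paper are necessary and sufficient for weak continuity itself. Section~\ref{S2} shows that convergence of conditional distributions for finite mixtures is determined by pairs of components. Section~\ref{S3} contains two criteria. Theorem~\ref{t:gen} assumes only measurability. Theorem~\ref{t:two} treats weakly continuous models, where it is enough to examine two-point priors and to verify an identity that is automatic for dominated observations. In Section~\ref{S4}, for $\sigma$-compact state spaces, Theorem~\ref{t:split} removes priors from the criterion altogether. If, in addition, actions are discrete, Theorem~\ref{t:disc} shows that the almost sure convergence established in \cite[Theorem 4.4]{FKZ14} holds whenever the filter is weakly continuous. Section~\ref{S5} treats POMDPs. It identifies the observation kernels that work for all weakly continuous transition kernels, proves a converse to the theorem of Kara et al., and shows by examples that the criteria cannot be simplified in the natural ways. Section~\ref{S6} replaces the hypothesis of \cite[Theorem 6.1]{FKZ14} by a necessary and sufficient one.

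Several ideas come from earlier work. The convergence studied in Section~\ref{S2} is convergence in the information topology of Hellwig~\cite{He}; see Backhoff-Veraguas et al.~\cite{BBBE}. Lemma~\ref{l:lim} and Corollary~\ref{c:sq} are standard; cf.\ Crimaldi and Pratelli~\cite{CP}. The reduction to pairs is analogous to the theorem of Halmos and Savage~\cite{HS} on pairwise sufficiency. The truncation in Lemma~\ref{l:samp} is familiar from importance sampling; see Chatterjee and Diaconis~\cite{CD}. For observations that reveal the state under every prior, the passage to a single estimator valid for all states is due to Mauldin et al.~\cite{MPW}, also under continuity and $\sigma$-compactness. Theorem~\ref{t:split} makes such a passage for general filters.

\section{Convergence of Conditional Distributions}\label{S2}

Throughout, $\X$, $\W$, $\Y$, and $\A$ are nonempty Borel subsets of Polish spaces. For such a space $\S$, let $\B(\S)$ be its Borel $\sigma$-field, $\C(\S)$ the set of bounded continuous real functions, and $\P(\S)$ the set of probability measures with the topology of weak convergence. The Dirac measure at $s$ is $\delta_s$. The Dirac measures form a closed subset of $\P(\S)$ homeomorphic to $\S$. The total variation norm of a signed or vector measure is $\|\cdot\|$.

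Fix continuous functions $f_m:\W\to[0,1]$, $m=1,2,\ldots,$ that determine weak convergence; Parthasarathy~\cite[Theorem II.6.6]{Pa}. We identify $\pi\in\P(\W)$ with the sequence $(2^{-m}\int f_m\,d\pi)_{m\ge1}$. This affine homeomorphism makes $\P(\W)$ a Borel subset of the compact convex set $K=\prod_m[0,2^{-m}]$ in the Hilbert space of square summable sequences. The Hilbert norm is denoted by $|\cdot|$. All norms and distances in $K$ are at most $1$.

For $\mu\in\P(\W\times\Y)$, let $\mu'$ be its marginal on $\Y$ and $h_\mu(y)\in\P(\W)$ the conditional distribution of $w$ given $y$. In the Hilbert space notation,
\begin{equation}\label{e:h}
\int_C h_\mu(y)\,\mu'(dy)=\int_{\W\times C}\delta_w\,\mu(dw\,dy),\qquad C\in\B(\Y).
\end{equation}
Let $\tilde\mu$ be the distribution of $(y,h_\mu(y))$ under $\mu'$. For $f\in\C(\W)$, define the signed measure $\mu^f(C)=\int_{\W\times C}f(w)\,\mu(dw\,dy)$ on $\Y$.

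\begin{lemma}\label{l:lim}
Let $\nu_n\to\nu$ in $\P(\Y)$, and let $L$ be a compact convex subset of a Hilbert space. Let $g_n,g:\Y\to L$ be Borel mappings with $\int\varphi g_n\,d\nu_n\to\int\varphi g\,d\nu$ for all $\varphi\in\C(\Y)$. Call a random element $(\eta,\Gamma)$ of $\Y\times L$ a \emph{limit pair} if its distribution is a limit point of the distributions of $(y,g_n(y))$ under $\nu_n$. Then:

(i) for each limit pair, $\eta$ has the distribution $\nu$ and $\E[\Gamma|\eta]=g(\eta)$;

(ii) if $\psi\in\C(\Y\times L)$ and $\psi(\eta,\Gamma)=\psi(\eta,g(\eta))$ a.s.\ for each limit pair, then
\[\int\psi(y,g_n(y))\,\nu_n(dy)\to\int\psi(y,g(y))\,\nu(dy).\]
\end{lemma}
\begin{proof}
Passing to the limit gives $\E\varphi(\eta)=\int\varphi\,d\nu$ and $\E\varphi(\eta)\Gamma=\E\varphi(\eta)g(\eta)$ for $\varphi\in\C(\Y)$, which proves (i). Each probability measure on $\Y$ is tight, so the convergent sequence $\{\nu_n\}$ is uniformly tight by Le Cam's theorem; Dudley~\cite[Theorem 11.5.3]{Du}. Since $L$ is compact, each subsequence has a further subsequence that defines a limit pair. This proves (ii).
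\end{proof}

\begin{corollary}\label{c:sq}
If $\mu_n\to\mu$ in $\P(\W\times\Y)$ and $\limsup_n\int|h_{\mu_n}|^2d\mu_n'\le\int|h_\mu|^2d\mu'$, then $\tilde\mu_n\to\tilde\mu$.
\end{corollary}
\begin{proof}
By \eqref{e:h}, Lemma~\ref{l:lim} applies to $g_n=h_{\mu_n}$ and $g=h_\mu$. Each limit pair satisfies $\E|\Gamma-g(\eta)|^2=\E|\Gamma|^2-\E|g(\eta)|^2\le0$.
\end{proof}

Now let $\mu_{n,i}\to\mu_i$ in $\P(\W\times\Y)$ for $i=1,\ldots,k$. Put
\begin{equation}\label{e:uv}
\nu=\frac1k\sum_{i=1}^k\mu_i',\qquad v_i=\frac1k\,\frac{d\mu_i'}{d\nu},\qquad h_i=h_{\mu_i},\qquad u_i=v_ih_i,\qquad g=(u_i,v_i)_{i=1}^k,
\end{equation}
and define $\nu_n$ and $g_n=(u_{n,i},v_{n,i})_{i=1}^k$ from $\mu_{n,1},\ldots,\mu_{n,k}$ in the same way. We choose versions with values in the compact convex set
\[L=\Big\{(u_i,v_i)_{i=1}^k:\ v_i\ge0,\ \sum_iv_i=1,\ u_i\in v_iK\Big\}.\]
By \eqref{e:h}, the assumptions of Lemma~\ref{l:lim} hold. The next theorem says that likelihood ratios must converge wherever the components disagree about $w$.

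\begin{theorem}\label{t:pairs}
Suppose that
\begin{equation}\label{e:pairs}
\limsup_{n\to\infty}\|\mu_{n,i}^f+\mu_{n,j}^f\|\le\|\mu_i^f+\mu_j^f\|,\qquad f\in\C(\W),\quad 1\le i\le j\le k.
\end{equation}
Let $(\eta,\Gamma)$ be a limit pair, $\Gamma=(U_i,V_i)_{i=1}^k$, and $I=\{i:v_i(\eta)>0\}$. Then, almost surely:

(i) $U_i=V_ih_i(\eta)$ for all $i$, and $V_i=0$ for $i\notin I$;

(ii) either all $h_i(\eta)$, $i\in I$, are equal, or $\Gamma=g(\eta)$.
\end{theorem}
\begin{proof}
We omit the argument $\eta$. Since $V_i\ge0$ and $\E[V_i|\eta]=v_i$, both $V_i$ and $U_i$ vanish a.s.\ on $\{v_i=0\}$.

Fix $i,j,m$ and a rational $c$. Let $Z=(U_i+U_j)^{(m)}-c(V_i+V_j)$, where $(m)$ indicates the $m$th coordinate. Inequality \eqref{e:pairs} for $f=2^{-m}f_m-c$ gives $\E|Z|\le\E\big|\E[Z|\eta]\big|$. Therefore $\min\{\E[Z^+|\eta],\E[Z^-|\eta]\}=0$. Thus, a.s., $Z\ge0$ if $\E[Z|\eta]\ge0$, and $Z\le0$ if $\E[Z|\eta]\le0$. Here $\E[Z|\eta]=(u_i+u_j)^{(m)}-c(v_i+v_j)$. Outside one null set this holds for all $i,j,m,c$. Letting $c$ approach $(u_i+u_j)^{(m)}/(v_i+v_j)$ from both sides, we get
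\[(v_i+v_j)(U_i+U_j)=(V_i+V_j)(u_i+u_j),\qquad i,j\in I.\]
The case $i=j$ proves (i). Substituting (i) in this equality yields
\[(v_jV_i-v_iV_j)(h_i-h_j)=0,\qquad i,j\in I.\]
If $h_i$, $i\in I$, are not all equal, then the graph on $I$ that joins $i$ and $j$ when $h_i\ne h_j$ is connected. Hence $V_i/v_i$ is the same for all $i\in I$. This ratio is $1$, because $\sum_{i\in I}V_i=\sum_{i\in I}v_i=1$. Together with (i), this proves (ii).
\end{proof}

\begin{corollary}\label{c:mix}
Let $\mu_n=\frac1k\sum_i\mu_{n,i}$ and $\mu=\frac1k\sum_i\mu_i$. If \eqref{e:pairs} holds, then $\tilde\mu_n\to\tilde\mu$.
\end{corollary}
\begin{proof}
The conditional distributions for these mixtures are $\sum_iu_{n,i}$ and $\sum_iu_i$. In both cases of Theorem~\ref{t:pairs}(ii), $\sum_iU_i=\sum_iu_i(\eta)$. Apply Lemma~\ref{l:lim}(ii).
\end{proof}

\section{Continuity of Filters}\label{S3}

Let $\Psi(dw\,dy|x,a)$ be a Borel stochastic kernel on $\W\times\Y$ given $\X\times\A$. Here $x$ is the current hidden state, $a$ is the action, $w$ is the next hidden state, and $y$ is the observation. For a prior $z\in\P(\X)$, put
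\[R(\,\cdot\,|z,a)=\int_\X\Psi(\,\cdot\,|x,a)\,z(dx).\]
The symbols $\Psi'$, $R'$, $\Psi^f$, and $R^f$ have the same meaning as in Section~\ref{S2}. By Bertsekas and Shreve~\cite[Proposition 7.27]{BS}, the conditional distribution of $w$ given $y$ under $R(\,\cdot\,|z,a)$ has a version $H(z,a,y)\in\P(\W)$ that is Borel in $(z,a,y)$. We write $H(x,a,y)$ for $H(\delta_x,a,y)$. The \emph{filter} $q(\,\cdot\,|z,a)$ is the distribution of $H(z,a,y)$ under $R'(dy|z,a)$, and $\tilde q(\,\cdot\,|z,a)$ is the distribution of $(y,H(z,a,y))$. Observe that
\begin{equation}\label{e:norm}
\|R^f(\,\cdot\,|z,a)\|=\int_{\P(\W)}\Big|\int_\W f\,d\pi\Big|\,q(d\pi|z,a).
\end{equation}

For given $(z,a)$, let $J(dx\,dy)=z(dx)\Psi'(dy|x,a)$ be the joint distribution of $x$ and $y$, and let $\nu=R'(\,\cdot\,|z,a)$. Let $\ell:\X\times\Y\to[0,\infty]$ be the likelihood ratio of $J$ to $z\otimes\nu$. This means that $(z\otimes\nu)\{\ell=\infty\}=0$ and that $J$ has the density $\ell$ with respect to $z\otimes\nu$ on $\{\ell<\infty\}$. Define
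\[\omega_M(z,a)=\int_{\{\ell\ge M\}}|H(x,a,y)-H(z,a,y)|\,J(dx\,dy),\qquad 1\le M\le\infty.\]
These numbers do not depend on the versions of $\ell$ and $H$, and $\omega_M\downarrow\omega_\infty$ as $M\to\infty$. We use the following assumptions.

\medskip\noindent\textbf{Assumption (F$_k$)}. The mapping $(x_1,\ldots,x_k,a)\mapsto q(\,\cdot\,|\frac1k\sum_i\delta_{x_i},a)$ is weakly continuous on $\X^k\times\A$.

\smallskip\noindent\textbf{Assumption (T)}. For each $f\in\C(\W)$, the function $(x,x',a)\mapsto\|\Psi^f(\,\cdot\,|x,a)+\Psi^f(\,\cdot\,|x',a)\|$ is upper semi-continuous on $\X^2\times\A$.

\smallskip\noindent\textbf{Assumption (B)}. $\omega_\infty(z,a)=0$ for all $(z,a)$. That is, $H(x,a,y)=H(z,a,y)$ almost everywhere with respect to the part of $J$ that is singular to the product of its marginals.

\smallskip\noindent\textbf{Assumption (UB)}. $\omega_M\to0$ as $M\to\infty$ uniformly on compact subsets of $\P(\X)\times\A$.
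\medskip

\begin{theorem}\label{t:gen}
For an arbitrary stochastic kernel $\Psi$, the filter $q$ is weakly continuous if and only if Assumption {\rm(UB)} holds and Assumption {\rm(F$_k$)} holds for all $k=1,2,\ldots\,.$
\end{theorem}

\begin{theorem}\label{t:two}
For an arbitrary stochastic kernel $\Psi$, the following statements are equivalent:

(i) $\tilde q$ is weakly continuous;

(ii) $\Psi$ and $q$ are weakly continuous;

(iii) $\Psi$ is weakly continuous, and Assumptions {\rm(F$_2$)} and {\rm(B)} hold;

(iv) $\Psi$ is weakly continuous, and Assumptions {\rm(T)} and {\rm(B)} hold.
\end{theorem}

Both proofs compare a prior with its empirical measure. Given $(z,a)$ and $k$, let $\xi_1,\ldots,\xi_k$ be independent with the distribution $z$, and let $\zeta=\frac1k\sum_i\delta_{\xi_i}$. Given $\xi_1,\ldots,\xi_k$, let $(w,\eta)$ have the distribution $R(\,\cdot\,|\zeta,a)$. Put
\begin{gather*}
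q_k(\,\cdot\,|z,a)=\E\,q(\,\cdot\,|\zeta,a),\qquad d_k(z,a)=\E|H(\zeta,a,\eta)-H(z,a,\eta)|,\\
\Phi(z,a)=\int|\pi|^2q(d\pi|z,a),\qquad \Phi_k(z,a)=\int|\pi|^2q_k(d\pi|z,a)=\E\,\Phi(\zeta,a).
\end{gather*}
Weak convergence is preserved by finite products. Thus, under Assumption (F$_k$), the kernel $q_k$ is weakly continuous and $\Phi_k$ is continuous.

The unconditional distribution of $(w,\eta)$ is $R(\,\cdot\,|z,a)$. Therefore $H(z,a,\eta)=\E[\delta_w|\eta]$ and $H(\zeta,a,\eta)=\E[\delta_w|\xi_1,\ldots,\xi_k,\eta]$. These random elements have the distributions $q(\,\cdot\,|z,a)$ and $q_k(\,\cdot\,|z,a)$, and their mean squared distance is $\Phi_k-\Phi$. Hence
\begin{equation}\label{e:var}
d_k^2\le\Phi_k-\Phi\le d_k.
\end{equation}

\begin{lemma}\label{l:samp}
For all $(z,a)$, all $k$, and $1\le M<\infty$,
\[\omega_M(z,a)-\frac{2k}{M}\le d_k(z,a)\le2\omega_M(z,a)+\sqrt{M/k}.\]
\end{lemma}
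\begin{proof}
We omit $a$. Consider the vector measures $\Delta_x(dy)=(H(x,y)-H(z,y))\Psi'(dy|x)$. By \eqref{e:h},
\begin{equation}\label{e:delta}
\int_\X\Delta_x\,z(dx)=0,\qquad d_k=\E\Big\|\frac1k\sum_i\Delta_{\xi_i}\Big\|.
\end{equation}
Let $\|\Delta\|_C$ be the variation of $\Delta$ on a set $C$, and let $C_x=\{y:\ell(x,y)\ge M\}$. Then $\|\Delta_x\|_C\le\Psi'(C|x)$ and $\int\|\Delta_x\|_{C_x}z(dx)=\omega_M$.

For $z$-almost all $x$, the restriction of $\Delta_x$ to $\Y\setminus C_x$ has the $\nu$-density
\[b(x,y)=(H(x,y)-H(z,y))\,\ell(x,y)\,\I\{\ell(x,y)<M\}.\]
Let $\bar b(y)=\int b(x,y)z(dx)$. The first equality in \eqref{e:delta} gives $\int|\bar b|\,d\nu\le\omega_M$. Since $|b|^2\le M\ell$ and $\int\ell\,d(z\otimes\nu)\le1$, independence and the Cauchy--Schwarz inequality give
\[\E\int\Big|\frac1k\sum_ib(\xi_i,y)-\bar b(y)\Big|\,\nu(dy)\le\sqrt{M/k}.\]
The restrictions of $\Delta_{\xi_i}$ to $C_{\xi_i}$ contribute at most $\omega_M$ to $d_k$. Adding these three bounds proves the upper estimate.

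The sets $C_{\xi_i}\setminus\bigcup_{j\ne i}C_{\xi_j}$, $i=1,\ldots,k$, are disjoint. The triangle inequality on each of them gives
\[\Big\|\sum_i\Delta_{\xi_i}\Big\|\ge\sum_i\Big(\|\Delta_{\xi_i}\|_{C_{\xi_i}}-\sum_{j\ne i}\Psi'(C_{\xi_j}|\xi_i)-\sum_{j\ne i}\Psi'(C_{\xi_i}|\xi_j)\Big).\]
For $i\ne j$ we have $\E\,\Psi'(C_{\xi_i}|\xi_j)=(z\otimes\nu)\{\ell\ge M\}\le1/M$. Taking expectations and dividing by $k$ proves the lower estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
Let the assumptions hold. By Lemma~\ref{l:samp}, $d_k\to0$ uniformly on compact sets. If $\varphi$ is a $1$-Lipschitz function on $\P(\W)$, then $|\int\varphi\,dq_k-\int\varphi\,dq|\le d_k$. Each function $\int\varphi\,dq_k$ is continuous in $(z,a)$, and a convergent sequence together with its limit is compact. Thus $\int\varphi\,dq$ is continuous, and $q$ is weakly continuous.

Conversely, let $q$ be weakly continuous. Then all (F$_k$) hold and $\Phi$ is continuous. Suppose that (UB) fails. By compactness and monotonicity in $M$, there are $\varepsilon>0$ and $(z_n,a_n)\to(z,a)$ with $\omega_{n^2}(z_n,a_n)\ge\varepsilon$ for all $n$. Let $\zeta_n$ be the empirical measure of $n$ independent points with the distribution $z_n$. For $\varphi\in\C(\X)$, the variable $\int\varphi\,d\zeta_n$ has the mean $\int\varphi\,dz_n$ and variance $O(1/n)$. Countably many such functions determine weak convergence, so $\zeta_n\to z$ in probability. Hence both $\Phi_n(z_n,a_n)=\E\,\Phi(\zeta_n,a_n)$ and $\Phi(z_n,a_n)$ tend to $\Phi(z,a)$. By \eqref{e:var}, $d_n(z_n,a_n)\to0$. Lemma~\ref{l:samp} now gives $\omega_{n^2}(z_n,a_n)\le d_n(z_n,a_n)+2/n\to0$, a contradiction.
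\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
(i)$\Rightarrow$(ii). The kernel $q$ is a marginal of $\tilde q$. For $\varphi\in\C(\W\times\Y)$, the function $(y,\pi)\mapsto\int\varphi(w,y)\pi(dw)$ is bounded and continuous, and its integral with respect to $\tilde q(\,\cdot\,|\delta_x,a)$ equals $\int\varphi\,d\Psi(\,\cdot\,|x,a)$.

(ii)$\Rightarrow$(iii) follows from Theorem~\ref{t:gen}, and (iii)$\Rightarrow$(iv) follows from \eqref{e:norm} with $z=(\delta_x+\delta_{x'})/2$.

(iv)$\Rightarrow$(i). By Corollary~\ref{c:mix}, all (F$_k$) hold, so all $\Phi_k$ are continuous. By (B) and Lemma~\ref{l:samp}, $d_k\to0$ pointwise. In view of \eqref{e:var}, $\Phi=\inf_k\Phi_k$. Thus $\Phi$ is upper semi-continuous. The kernel $R$ is weakly continuous together with $\Psi$, and Corollary~\ref{c:sq} gives (i).
\end{proof}

\section{Structure of Models with Weakly Continuous Filters}\label{S4}

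Assumption (B) refers to all priors. The following assumption refers only to the kernel $\Psi$.

\medskip\noindent\textbf{Assumption (S)}. For each $a\in\A$ there are a set $N\in\B(\Y)$, a finite measure $\lambda$ on $\Y$, and a stochastic kernel $G$ on $\W$ given $N$ such that, for all $x\in\X$:

(i) the restriction of $\Psi'(\,\cdot\,|x,a)$ to $\Y\setminus N$ is absolutely continuous with respect to $\lambda$;

(ii) $\Psi(dw\,dy|x,a)=G(dw|y)\,\Psi'(dy|x,a)$ on $\W\times N$.
\medskip

Thus, outside $N$ the posterior distribution is given by Bayes's formula for densities, and on $N$ it does not depend on the prior. No regularity of $N$, $\lambda$, and $G$ in $a$ is required.

\begin{theorem}\label{t:split}
Assumption {\rm(S)} always implies Assumption {\rm(B)}. If $\X$ is $\sigma$-compact and $\Psi$ is weakly continuous, then $q$ is weakly continuous if and only if Assumptions {\rm(T)} and {\rm(S)} hold.
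\end{theorem}

\begin{remark}\label{r:suf}
The kernel $\Psi$ is semi-uniform Feller if $(x,a)\mapsto\Psi^f(\,\cdot\,|x,a)$ is continuous in the total variation for each $f\in\C(\W)$. Such a kernel is weakly continuous \cite[Lemma 4.2]{FKZ22} and clearly satisfies (T). It satisfies (S) with $N=\emptyset$ and $\lambda=\sum_i2^{-i}\Psi'(\,\cdot\,|x_i,a)$, where $\{x_i\}$ is dense in $\X$. So the sufficiency of the semi-uniform Feller property is a particular case of Theorem~\ref{t:two}.
\end{remark}

For uncontrolled models and for discrete actions, the pairs in Assumption (T) can also be eliminated.

\begin{theorem}\label{t:disc}
Let $\X$ be $\sigma$-compact, $\A$ be discrete, and $\Psi$ be weakly continuous. Then $q$ is weakly continuous if and only if Assumption {\rm(S)} holds with $N$ and $\lambda$ such that, for each $a\in\A$ and $f\in\C(\W)$:

(i) the $\lambda$-density $p^f(x,\cdot)$ of the restriction of $\Psi^f(\,\cdot\,|x,a)$ to $\Y\setminus N$ is continuous in $x$ with respect to convergence in measure $\lambda$;

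(ii) the function $x\mapsto\|\Psi^f(\,\cdot\,|x,a)\|$ is upper semi-continuous.

\noindent In this case Assumption {\rm(H)} of \cite{FKZ14,FKZ16} holds: for a suitable version of $H$, each sequence $(z_n,a_n)\to(z,a)$ has a subsequence along which $H(z_n,a_n,y)\to H(z,a,y)$ for $R'(\,\cdot\,|z,a)$-almost all $y$.
\end{theorem}

The proofs use two lemmas. In both of them $\Psi$ and $q$ are assumed to be weakly continuous, and the action is fixed and omitted. For $x,x'\in\X$, let $s$ and $s'$ be the densities of $\Psi'(\,\cdot\,|x)$ and $\Psi'(\,\cdot\,|x')$ with respect to a common finite measure $m$. With the convention $0/0=0$, put
\[\kappa_{x,x'}(dy)=\frac{s(y)s'(y)}{s(y)+s'(y)}\,|H(x,y)-H(x',y)|\,m(dy).\]
This measure does not depend on $m$, is symmetric in $x$ and $x'$, and does not exceed $\Psi'(\,\cdot\,|x)$. It is carried by the observations that are possible under both states and lead to different conclusions about $w$. Fix a dense sequence $\{x_i\}$ in $\X$, and define
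\begin{equation}\label{e:lambda}
\lambda=\sum_{i,j\ge1}2^{-i-j}\kappa_{x_i,x_j}.
\end{equation}
Let $r(z,\cdot)$ be the density of the part of $R'(\,\cdot\,|z)$ that is absolutely continuous with respect to $\lambda$.

\begin{lemma}\label{l:lambda}
(i) $\kappa_{x,x'}\ll\lambda$ for all $x,x'\in\X$.

(ii) If $z_n\to z$, then $r(z_n,\cdot)\to r(z,\cdot)$ and $r(z_n,\cdot)H(z_n,\cdot)\to r(z,\cdot)H(z,\cdot)$ in measure $\lambda$.
\end{lemma}
\begin{proof}
By \eqref{e:norm}, Theorem~\ref{t:pairs} applies to $\mu_{n,i}=R(\,\cdot\,|z_{n,i})$ for any $k\ge2$ convergent sequences of priors. The function $\chi=|v_2u_1-v_1u_2|/(v_1+v_2)$ is continuous on $L$, because it does not exceed $\min\{v_1,v_2\}$. By Theorem~\ref{t:pairs}, a.s.\ either $\Gamma=g(\eta)$ or $\chi(\Gamma)=\chi(g(\eta))=0$. So Lemma~\ref{l:lim}(ii) gives
\begin{equation}\label{e:chi}
\int\psi(y,g_n(y))\chi(g_n(y))\,\nu_n(dy)\to\int\psi(y,g(y))\chi(g(y))\,\nu(dy),\qquad\psi\in\C(\Y\times L).
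\end{equation}
If the first two priors are $\delta_x$ and $\delta_{x'}$, then $k\chi(g(y))\nu(dy)=\kappa_{x,x'}(dy)$.

(i) By \eqref{e:chi} with $k=2$, the measure $\kappa_{x,x'}$ is weakly continuous in $x$. It is bounded by the measure $\Psi'(\,\cdot\,|x')$, and $\C(\Y)$ is dense in $L^1(\Psi'(\,\cdot\,|x'))$. Therefore $\kappa_{x,x'}(C)$ is continuous in $x$ for each $C\in\B(\Y)$. By symmetry it is also continuous in $x'$. If $\lambda(C)=0$, then $\kappa_{x_i,x_j}(C)=0$ for all $i,j$. Passing to the limit in one argument and then in the other gives $\kappa_{x,x'}(C)=0$.

(ii) Let $\kappa=\kappa_{x_i,x_j}$, and take $k=3$ with the priors $\delta_{x_i},\delta_{x_j},z_n$. Then \eqref{e:chi} gives $\int|g_n-\hat g|\,d\kappa\to\int|g-\hat g|\,d\kappa$ for each bounded continuous Hilbert-valued mapping $\hat g$ on $\Y$. Such mappings approximate $g$ in $L^1(\kappa)$, so $g_n\to g$ in $L^1(\kappa)$. Almost everywhere with respect to $\kappa$, we have $v_{n,1}>0$ and
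\[r(z_n,\cdot)=r(\delta_{x_i},\cdot)\frac{v_{n,3}}{v_{n,1}},\qquad r(z_n,\cdot)H(z_n,\cdot)=r(\delta_{x_i},\cdot)\frac{u_{n,3}}{v_{n,1}}.\]
The same is true for $z$ and $g$. Hence both convergences hold in measure $\kappa_{x_i,x_j}$ for all $i,j$. By \eqref{e:lambda}, they hold in measure $\lambda$.
\end{proof}

Consider the Lebesgue decomposition
\[\Psi'(dy|x)=p(x,y)\lambda(dy)+S(dy|x),\qquad S(\,\cdot\,|x)\perp\lambda.\]
By Doob's theorem, $p$ can be chosen jointly Borel; Dellacherie and Meyer~\cite[Theorem V.58]{DM}. Then $S$ is a Borel kernel, and $p(x,\cdot)=r(\delta_x,\cdot)$ $\lambda$-a.e. Put $S(\,\cdot\,|z)=\int S(\,\cdot\,|x)z(dx)$.

\begin{lemma}\label{l:sing}
For each $z\in\P(\X)$:

(i) $H(x,y)=H(z,y)$ almost everywhere with respect to $z(dx)S(dy|x)$;

(ii) $S(\,\cdot\,|z)\perp\lambda$.
\end{lemma}
\begin{proof}
(i) Let $J$, $\nu$, and $\ell$ correspond to $z$ as in Section~\ref{S3}. The measure $z(dx)S(dy|x)$ does not exceed $J$. Assumption (B) holds by Theorem~\ref{t:two}, and it gives the required equality on $\{\ell=\infty\}$.

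Choose $C_0$ with $\lambda(C_0)=0$ such that $\nu\ll\lambda$ on $\Y\setminus C_0$. For $z$-almost all $x$, the restriction of $\Psi'(\,\cdot\,|x)$ to $\{y\notin C_0:\ell(x,y)<\infty\}$ is absolutely continuous with respect to $\lambda$. So $S(\,\cdot\,|x)$ vanishes on this set.

It remains to consider $y\in C_0$ with $\ell(x,y)<\infty$. Let $\ell_0=\ell\,\I\{\ell<\infty\}$, so that $\Psi'(dy|x)\ge\ell_0(x,y)\nu(dy)$ for $z$-almost all $x$. By Lemma~\ref{l:lambda}(i), $\kappa_{x,x'}(C_0)=0$. Hence
\[\ell_0(x,y)\ell_0(x',y)\big(H(x,y)-H(x',y)\big)=0\qquad (z\otimes z\otimes\nu)\text{-a.e. on }\X^2\times C_0.\]
By (B) and the first equality in \eqref{e:delta},
\[\int_\X\ell_0(x',y)\big(H(x',y)-H(z,y)\big)z(dx')=0\qquad\nu\text{-a.e.}\]
Integrate the first of these identities in $x'$, and add the second one multiplied by $\ell_0(x,y)$. This gives
\[\ell_0(x,y)\big(H(x,y)-H(z,y)\big)\int_\X\ell_0(x',y)z(dx')=0\qquad(z\otimes\nu)\text{-a.e. on }\X\times C_0.\]
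If the last integral is zero, then $\ell_0(\cdot,y)=0$ $z$-a.e. Thus $H(x,y)=H(z,y)$ $J$-a.e.\ on $\{\ell<\infty\}\cap(\X\times C_0)$.

(ii) Apply (i) to $z$ and to $z_i=(z+\delta_{x_i})/2$. Since $z\le2z_i$, we get $H(z_i,\cdot)=H(z,\cdot)$ $S(\,\cdot\,|z)$-a.e. Let $\theta_i$ be the density of $\Psi'(\,\cdot\,|x_i)$ with respect to $\nu+\Psi'(\,\cdot\,|x_i)$. By \eqref{e:h},
\[H(z_i,\cdot)=(1-\theta_i)H(z,\cdot)+\theta_iH(x_i,\cdot)\]
$\nu$-a.e., and hence $S(\,\cdot\,|z)$-a.e. So $H(x_i,\cdot)=H(z,\cdot)$ $S(\,\cdot\,|z)$-a.e.\ on $\{\theta_i>0\}$. Consequently, $S(\,\cdot\,|z)$ vanishes on the set $\{\theta_i\theta_j>0,\ H(x_i,\cdot)\ne H(x_j,\cdot)\}$. This set carries $\kappa_{x_i,x_j}$, and the union of these sets over $i,j$ carries $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:split}]
Let (S) hold, and fix $(z,a)$. On $\X\times N$ we have $H(x,a,y)=G(\,\cdot\,|y)=H(z,a,y)$ $J$-a.e. On $\X\times(\Y\setminus N)$ the measure $J$ has a density $p$ with respect to $z\otimes\lambda$. So it has there the density $p(x,y)/\int p(x',y)z(dx')$ with respect to $z\otimes\nu$. This proves (B). In view of Theorem~\ref{t:two}, it remains to derive (S) from weak continuity of $\Psi$ and $q$ when $\X$ is $\sigma$-compact.

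Fix and omit $a$, and define $\lambda$ by \eqref{e:lambda}. Let $\mathcal G$ be the convex set of continuous mappings $(h,\gamma):\Y\to K\times[0,1]$. Put
\[\Theta(x;h,\gamma)=\int\big(|H(x,y)-h(y)|+1-\gamma(y)\big)S(dy|x)+\int\gamma\,d\lambda.\]
This function is nonnegative, bounded, and convex in $(h,\gamma)$. Its first term is the integral with respect to $\Psi'(dy|x)$ minus the integral with respect to $p(x,y)\lambda(dy)$. The former is continuous in $x$ by Theorem~\ref{t:two}(i). The latter is lower semi-continuous in $x$ by Lemma~\ref{l:lambda}(ii) and Fatou's lemma. So $\Theta$ is upper semi-continuous in $x$.

Let $z\in\P(\X)$. By Lemma~\ref{l:sing}(ii), some $\lambda$-null set $C$ carries $S(\,\cdot\,|z)$. The mapping $(H(z,\cdot),\I_C)$ can be approximated in $L^1(S(\,\cdot\,|z)+\lambda)$ by bounded continuous mappings. After the metric projection onto $K\times[0,1]$, they belong to $\mathcal G$. By Lemma~\ref{l:sing}(i),
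\[\inf_{(h,\gamma)\in\mathcal G}\int\Theta(x;h,\gamma)\,z(dx)=0.\]

Choose nonempty compact sets $X_n\uparrow\X$. The last integral is affine and upper semi-continuous in $z$ on the compact convex set $\P(X_n)$, and it is convex in $(h,\gamma)$. Under these conditions the maximum in $z$ and the infimum in $(h,\gamma)$ commute; Fan~\cite[Theorem 2]{Fan}. Hence there are $(h_n,\gamma_n)\in\mathcal G$ with $\Theta(x;h_n,\gamma_n)\le2^{-n}$ for all $x\in X_n$.

Thus $\sum_n\Theta(x;h_n,\gamma_n)<\infty$ for every $x\in\X$. It follows that $\gamma_n\to0$ $\lambda$-a.e.\ and that, for every $x$, $(h_n,\gamma_n)\to(H(x,\cdot),1)$ $S(\,\cdot\,|x)$-a.e. Let $N$ be the Borel set of all $y$ for which $\gamma_n(y)\to1$ and $h_n(y)$ converges to an element of $\P(\W)$. Denote this element by $G(\,\cdot\,|y)$. Then $\lambda(N)=0$, and $N$ carries every $S(\,\cdot\,|x)$. So $\Psi'(dy|x)$ equals $p(x,y)\lambda(dy)$ outside $N$ and equals $S(dy|x)$ on $N$, where $H(x,y)=G(\,\cdot\,|y)$ $S(\,\cdot\,|x)$-a.e. This is Assumption (S).
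\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:disc}]
Since $\A$ is discrete and countable, it is enough to consider one action. Let (S), (i), and (ii) hold. On $N$, the sign of $\Psi^f(dy|x)$ is the sign of $\int f(w)G(dw|y)$, which does not depend on $x$. Therefore
\begin{multline*}
\|\Psi^f(\,\cdot\,|x)+\Psi^f(\,\cdot\,|x')\|=\|\Psi^f(\,\cdot\,|x)\|+\|\Psi^f(\,\cdot\,|x')\|\\
-\int_{\Y\setminus N}\big(|p^f(x,y)|+|p^f(x',y)|-|p^f(x,y)+p^f(x',y)|\big)\lambda(dy).
\end{multline*}
The integrand is nonnegative, so the integral is lower semi-continuous in $(x,x')$ by Fatou's lemma. Thus (T) holds, and $q$ is weakly continuous.

Conversely, let $q$ be weakly continuous, and take $N$, $\lambda$, and $G$ from the proof of Theorem~\ref{t:split}. Statement (ii) follows from \eqref{e:norm}. Since $p^f(x,y)=p(x,y)\int f\,dH(x,y)$, statement (i) follows from Lemma~\ref{l:lambda}(ii) by passing to $\lambda$-a.e.\ convergent subsequences.

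Finally, choose the version with $H(z,y)=G(\,\cdot\,|y)$ for all $z$ and all $y\in N$. Let $z_n\to z$. Along a subsequence, the convergences in Lemma~\ref{l:lambda}(ii) hold $\lambda$-a.e. Then $H(z_n,y)\to H(z,y)$ for all $y\in N$ and for $\lambda$-almost all $y$ with $r(z,y)>0$. These points carry $R'(\,\cdot\,|z)$.
\end{proof}

\begin{example}[Neither $\sigma$-compactness of $\X$ nor weak continuity of $\Psi$ can be omitted in Theorem~\ref{t:split}]
Let $\A$ be a singleton, $\W=\{0,1\}$, and $\Y=\{0,1\}^\infty$. Let $\X$ be the Borel set of all $(c,m)\in\W\times\P(\Y)$ with $m\{y_n=c\}\to1$. The kernel $\Psi(\,\cdot\,|(c,m))=\delta_c\otimes m$ is weakly continuous. Under any prior, $y_n\to w$ in probability, so the posterior distribution is $\delta_w$. Thus $q(\,\cdot\,|z)$ assigns the mass $z\{c=i\}$ to $\delta_i$, $i=0,1$, and $q$ is weakly continuous.

Blackwell~\cite{Bl} proved that there is no Borel function on $\Y$ that equals $c$ $m$-a.s.\ for all $(c,m)\in\X$. Suppose that (S) holds. A dominated family of measures is dominated by a countable mixture of its members; Halmos and Savage~\cite{HS}. So there are $(0,m_0),(1,m_1)\in\X$ such that $m\ll m_c$ on $\Y\setminus N$ for all $(c,m)\in\X$. Choose $\{n_j\}$ with $y_{n_j}\to c$ $m_c$-a.s.\ for $c=0,1$. The function equal to $\limsup_jy_{n_j}$ on $\Y\setminus N$ and to $\I\{G(\{1\}|y)=1\}$ on $N$ contradicts Blackwell's theorem. Hence (S) fails.

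Each of the sets $\{c=0\}$ and $\{c=1\}$ in $\X$ is Borel isomorphic to $[0,1]$. These isomorphisms give a model with the compact state space $\{0,1\}\times[0,1]$ in which $q$ is still weakly continuous and (S) still fails.\hfill$\Box$
\end{example}

\section{Partially Observable Markov Decision Processes}\label{S5}

A POMDP has a transition kernel $P(dx'|x,a)$, an observation kernel $Q(dy|a,x')$, and a one-step cost $c:\X\times\A\to\R\cup\{+\infty\}$. The objective is to minimize the expectation of $\sum_t\alpha^tc(x_t,a_t)$ over policies that use only past actions and observations. The COMDP has the state space $\P(\X)$ and the cost $\bar c(z,a)=\int c(x,a)z(dx)$. Its transition probability is the filter $q$ for $\W=\X$ and
\begin{equation}\label{e:pomdp}
\Psi(B\times C|x,a)=\int_BQ(C|a,x')P(dx'|x,a).
\end{equation}
If $P$ and $Q$ are weakly continuous, then so is $\Psi$.

\medskip\noindent\textbf{Assumption (C)}. Either $c$ is bounded below and $\alpha\in(0,1)$, or $c\ge0$ and $\alpha=1$. In addition, $c$ is $\K$-inf-compact: the set $\{(x,a)\in X_0\times\A:c(x,a)\le t\}$ is compact for each compact $X_0\subseteq\X$ and each $t\in\R$.

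\begin{theorem}\label{t:opt}
Let Assumption {\rm(C)} hold. Suppose that the kernel \eqref{e:pomdp} satisfies {\rm(UB)} and all {\rm(F$_k$)}. This is true, in particular, if it is weakly continuous and satisfies {\rm(T)} and either {\rm(B)} or {\rm(S)}. Then the value functions of the COMDP are lower semi-continuous and satisfy the optimality equations, and value iterations converge to the infinite-horizon value. Moreover, there are Markov optimal policies for finite horizons and a stationary optimal policy for the infinite horizon.
\end{theorem}
\begin{proof}
By Theorems~\ref{t:gen}, \ref{t:two}, and \ref{t:split}, $q$ is weakly continuous. Then so is $P(\,\cdot\,|x,a)=\int\pi\,q(d\pi|\delta_x,a)$. According to Feinberg et al.~\cite[Theorems 5.1 and 5.2]{FKZ14}, Assumption (C) and weak continuity of $P$ and $q$ imply the listed conclusions.
\end{proof}

Call an observation kernel $Q$ \emph{universal} if $q$ is weakly continuous for every weakly continuous $P$. Feinberg et al.~\cite{FKZ16} showed that kernels continuous in the total variation are universal. To describe all weakly continuous universal kernels, consider the Hellinger affinity
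\[\rho(a,x,x')=\int_\Y\sqrt{Q(dy|a,x)\,Q(dy|a,x')}.\]

\begin{theorem}\label{t:univ}
Let $\X$ be $\sigma$-compact. A weakly continuous kernel $Q$ is universal if and only if the following two conditions hold:

(i) $\rho$ is lower semi-continuous at each point $(a,x,x')$ with $x\ne x'$;

(ii) for each $a$ there are $N\in\B(\Y)$, a finite measure $\lambda$, and a Borel mapping $\phi:N\to\X$ such that, for all $x$, $Q(\,\cdot\,|a,x)\ll\lambda$ on $\Y\setminus N$ and $\phi(y)=x$ for $Q(\,\cdot\,|a,x)$-almost all $y\in N$.

\noindent If $Q$ does not depend on $a$, then it is universal if and only if (ii) holds with densities on $\Y\setminus N$ that are continuous in $x$ with respect to convergence in measure $\lambda$.
\end{theorem}
\begin{proof}
Let $q_0$ be the filter for $P(\,\cdot\,|x,a)=\delta_x$. For any $P$ we have $q(\,\cdot\,|z,a)=q_0(\,\cdot\,|\int P(\,\cdot\,|x,a)z(dx),a)$. So $Q$ is universal if and only if $q_0$ is weakly continuous. For $q_0$ we have $\Psi^f(\,\cdot\,|x,a)=f(x)Q(\,\cdot\,|a,x)$ and $H(x,a,y)=\delta_x$. Thus (S) is equivalent to (ii). Since $\|\Psi^f(\,\cdot\,|x,a)\|=|f(x)|$, the last statement follows from Theorem~\ref{t:disc} applied with one action. By Theorem~\ref{t:split}, it remains to show that (T) is equivalent to (i).

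Let $(a_n,x_n,x_n')\to(a,x,x')$. If $x=x'$, then the norms in (T) are at most $|f(x_n)|+|f(x_n')|$. This bound tends to $2|f(x)|$, which is the value of the norm at the limit point. So (T) imposes no restriction at such points.

Let $x\ne x'$, and use notation \eqref{e:uv} for $\mu_{n,1}=\Psi(\,\cdot\,|x_n,a_n)$ and $\mu_{n,2}=\Psi(\,\cdot\,|x_n',a_n)$. The affinity and the norm at the $n$th point are, respectively,
\[2\int\sqrt{v_{n,1}(1-v_{n,1})}\,d\nu_n\qquad\text{and}\qquad2\int|f(x_n)v_{n,1}+f(x_n')(1-v_{n,1})|\,d\nu_n.\]
By Lemma~\ref{l:lim}(ii), both converge to their values at $(a,x,x')$ if $V_1=v_1(\eta)$ a.s.\ for each limit pair. Under (T), this equality follows from Theorem~\ref{t:pairs}, because $h_1=\delta_x\ne\delta_{x'}=h_2$. Under (i), we have $\E\sqrt{V_1(1-V_1)}\ge\E\sqrt{v_1(\eta)(1-v_1(\eta))}$ and $\E[V_1|\eta]=v_1(\eta)$. The equality then follows from strict concavity of $\sqrt{t(1-t)}$.
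\end{proof}

\begin{remark}
In the last statement of Theorem~\ref{t:univ}, suppose that $\X$ has at least two points and the measures $Q(\,\cdot\,|x)$ are mutually absolutely continuous. Then (ii) forces $Q(N|x)=0$ for all $x$. By Scheff\'e's lemma, such a kernel is universal only if it is continuous in the total variation. The next example shows that singular observations behave differently.
\end{remark}

\begin{example}[Vanishing observation noise]\label{ex:noise}
Let $\X=\Y=\R^d$ and $y=x+\sigma(a,x)\xi$, where $\xi$ is a standard normal vector and $\sigma\ge0$ is continuous. Put $Z_a=\{x:\sigma(a,x)=0\}$. \emph{This observation kernel is universal if and only if, for each $a$, either $Z_a$ has Lebesgue measure zero or $Z_a=\R^d$.}

Indeed, $\rho$ is continuous where $\sigma(a,x)\sigma(a,x')>0$, and it vanishes at all other points with $x\ne x'$. So (i) holds. In both stated cases, (ii) holds with $N=Z_a$, $\phi(y)=y$, and the standard normal $\lambda$. Conversely, (ii) implies that $x\in N$ and $\phi(x)=x$ for all $x\in Z_a$ except the countably many atoms of $\lambda$. If there is $x'\notin Z_a$, then (ii) for $x'$ forces $Z_a$ to have Lebesgue measure zero.

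For instance, under Assumption (C), Theorem~\ref{t:opt} applies to any weakly continuous $P$ with the observations $y=x+|x|\xi$ or, for real actions, $y=x+|a|\xi$. If $\sigma$ has a zero, then $Q$ is not even setwise continuous, and for $P(\,\cdot\,|x,a)=\delta_x$ the model is not semi-uniform Feller.\hfill$\Box$
\end{example}

The next theorem is the counterpart of Theorem~\ref{t:univ} for transition kernels. Its sufficiency part is due to Kara et al.~\cite[Theorem 2]{KSY}; see also \cite[Corollary 6.11]{FKZ22}.

\begin{theorem}\label{t:trans}
Suppose that no action sends all states to one and the same point with probability one. Then $q$ is weakly continuous for every weakly continuous observation kernel that does not depend on actions if and only if $P$ is continuous in the total variation.
\end{theorem}
\begin{proof}
We prove necessity. As in the proof of Theorem~\ref{t:opt}, $P$ is weakly continuous. Let $(x_n,a_n)\to(x,a)$. Choose $x'$ such that $\mu=tP(\,\cdot\,|x,a)+(1-t)P(\,\cdot\,|x',a)$ is not a Dirac measure for $t\in(0,1)$. Fix such a $t$, and put
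\[z_n=t\delta_{x_n}+(1-t)\delta_{x'},\qquad\mu_n=tP(\,\cdot\,|x_n,a_n)+(1-t)P(\,\cdot\,|x',a_n).\]
Take $\Y=\X$ and $Q(\,\cdot\,|w)=(\delta_w+\mu)/2$. Let $\theta_n=d\mu_n/d(\mu_n+\mu)$. Then $R'(\,\cdot\,|z_n,a_n)=(\mu_n+\mu)/2$ and $H(z_n,a_n,y)=\theta_n(y)\delta_y+(1-\theta_n(y))\mu_n$. Hence
\[H(z_n,a_n,y)-\tfrac12(\delta_y+\mu)=(\theta_n(y)-\tfrac12)(\delta_y-\mu)+(1-\theta_n(y))(\mu_n-\mu).\]
At the limit point, the posterior distribution is $(\delta_y+\mu)/2$. By Theorem~\ref{t:two}, $\tilde q$ is weakly continuous, so the integral of the norm of the left-hand side with respect to $\mu_n+\mu$ tends to zero. Also, $|\mu_n-\mu|\to0$ and $\inf_y|\delta_y-\mu|>0$. Thus $\|\mu_n-\mu\|=\int|2\theta_n-1|\,d(\mu_n+\mu)\to0$. A linear combination of these relations for two values of $t$ gives $\|P(\,\cdot\,|x_n,a_n)-P(\,\cdot\,|x,a)\|\to0$.
\end{proof}

The remaining examples concern the sharpness of Theorems~\ref{t:gen} and \ref{t:two}. In all of them $P(\,\cdot\,|x,a)=\delta_x$.

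\begin{example}[Assumption (F$_2$) cannot be replaced by (F$_1$) in Theorem~\ref{t:two}]
Let $\X=\{0,1\}$, $\A=\Y=[0,1]$, and $y=ax$. The kernel $\Psi$ is weakly continuous, and (F$_1$) and (S) hold. The observation reveals $x$ for $a>0$ and is constant for $a=0$. So $q$ is not weakly continuous.\hfill$\Box$
\end{example}

\begin{example}[Finitely many Assumptions (F$_k$) do not suffice in Theorem~\ref{t:gen}]
Let $\X=\{1,\ldots,k+1\}$ and $\A=[0,1]$, and let $\Y$ be the set of subsets of $\X$. Let $Q(\,\cdot\,|a,x)$ be uniform on the $2^{k-1}$ sets that contain $x$ and have even cardinality if $a=0$ and odd cardinality if $a>0$. The posterior distribution is the prior conditioned on the observed set.

If $z(\{j\})=0$, then, for $z$-almost all $x$ and every $a$, the set $y\setminus\{j\}$ is uniform among the subsets of $\X\setminus\{j\}$ containing $x$. So $q(\,\cdot\,|z,a)$ does not depend on $a$, and (F$_1$),\,\ldots,\,(F$_k$) hold. Since $\ell(x,y)\le1/\nu(\{y\})$ $J$-a.e., we have $\omega_M\le2^{k+1}/M$, and (UB) holds. For the uniform prior, however, $q(\,\cdot\,|z,a)$ is constant for $a>0$ and takes a different value at $a=0$.\hfill$\Box$
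\end{example}

\begin{example}[Assumption (B) cannot be omitted in Theorem~\ref{t:two}, and it cannot replace (UB) in Theorem~\ref{t:gen}]
Let $\X=\R$, $\A=[0,1]$, and $\Y=\R\cup\{*\}$ with an isolated point $*$. Write $\mathcal N(m,s^2)$ for the normal distribution, with $\mathcal N(m,0)=\delta_m$, and let $z=\mathcal N(0,1)$. The kernel
\[Q(\,\cdot\,|a,x)=\tfrac12\mathcal N(x,a^2)+\tfrac12\mathcal N(0,1)\]
is weakly continuous. The function $\rho$ is continuous for $a>0$, is never less than $1/2$, and equals $1/2$ for $a=0$ and $x\ne x'$. By the proof of Theorem~\ref{t:univ}, (T) holds, and by Corollary~\ref{c:mix} all (F$_k$) hold. At $(z,0)$, half of the mass of $J$ is on the diagonal, while $H(z,0,y)=(\delta_y+z)/2\ne\delta_y$. So (B) fails, and $q$ is not weakly continuous.

Now change $Q$ only at $a=0$, by setting $Q(\,\cdot\,|0,x)=(\delta_x+\delta_*)/2$. This does not change the filter at finitely supported priors, so all (F$_k$) still hold. Assumption (S) holds with $N=\R$ for $a=0$ and $N=\emptyset$ for $a>0$. Hence (B) holds. For $a>0$,
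\[H(z,a,y)=\theta_a(y)\,\mathcal N\Big(\frac y{1+a^2},\frac{a^2}{1+a^2}\Big)+(1-\theta_a(y))z,\]
where $\theta_a(y)\to1/2$ as $a\downarrow0$. Also, $R'(\,\cdot\,|z,a)\to z$ in the total variation. Thus $q(\,\cdot\,|z,a)$ converges to the distribution of $(\delta_y+z)/2$ under $z(dy)$. This limit has no atom at $z$, whereas $q(\{z\}|z,0)=1/2$.\hfill$\Box$
\end{example}

\section{Markov Decision Models with Incomplete Information}\label{S6}

In an MDMII the state is a pair $x=(y,w)\in\X=\Y\times\W$, and only $y$ is observed. The dynamics are given by a stochastic kernel $P(dy'dw'|x,a)$. Unavailable actions are assigned infinite costs, as in \cite[Section 6]{FKZ14}. Let $\Psi$ be the kernel $P$ with the coordinates $y'$ and $w'$ interchanged, so that
\[\Psi^f(C|x,a)=\int_{C\times\W}f(w')P(dy'dw'|x,a).\]
Denote by $\bar q$ the transition probability of the COMDP with the state space $\P(\X)$. A sufficient condition for its weak continuity is given in \cite[Theorem 6.1]{FKZ14}. The following criterion has no preliminary hypotheses.

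\begin{theorem}\label{t:mdmii}
The stochastic kernel $\bar q$ on $\P(\X)$ given $\P(\X)\times\A$ is weakly continuous if and only if $P$ is weakly continuous and Assumptions {\rm(T)} and {\rm(B)} hold. If $\Y$ and $\W$ are $\sigma$-compact, then {\rm(B)} can be replaced by {\rm(S)}.
\end{theorem}
\begin{proof}
The posterior distribution of the next state is $\delta_{y'}\otimes H(z,a,y')$. Thus $\bar q(\,\cdot\,|z,a)$ is the image of $\tilde q(\,\cdot\,|z,a)$ under the mapping $(y,\pi)\mapsto\delta_y\otimes\pi$. This mapping is a homeomorphism of $\Y\times\P(\W)$ onto a closed subset of $\P(\X)$. So $\bar q$ is weakly continuous if and only if $\tilde q$ is. Apply Theorems~\ref{t:two} and \ref{t:split}.
\end{proof}

For example, let $\W$ be a singleton, so that the state is completely observed. Then (T) is trivial and (S) holds with $N=\Y$, so the criterion reduces to weak continuity of $P$. In this case both the hypothesis of \cite[Theorem 6.1]{FKZ14} and the semi-uniform Feller property require continuity of $P$ in the total variation.

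Feinberg et al.~\cite{FKZ22} use the smaller state space $\P(\W)\times\Y$. Up to the order of coordinates, its transition probability is the kernel $\tilde q$ obtained when $w$ plays the role of $x$ and $(y,a)$ plays the role of $a$. So Theorems~\ref{t:two} and \ref{t:split} characterize its weak continuity as well.

The last statement extends \cite[Theorem 6.2]{FKZ14}.

\begin{theorem}
Let Assumption {\rm(C)} hold for an MDMII. If $P$ is weakly continuous, Assumption {\rm(T)} holds, and either Assumption {\rm(B)} or Assumption {\rm(S)} holds, then the conclusions of Theorem~\ref{t:opt} hold for the COMDP $(\P(\X),\A,\bar q,\bar c)$.
\end{theorem}
\begin{proof}
By Theorems~\ref{t:split} and \ref{t:mdmii}, $\bar q$ is weakly continuous. An MDMII is a POMDP whose observation is the projection of the state onto $\Y$. Hence \cite[Theorems 5.1 and 5.2]{FKZ14} apply as in the proof of Theorem~\ref{t:opt}.
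\end{proof}

\end{document}
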